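\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dG}{\partial^{*}\Gamma}
\newcommand{\sech}{\operatorname{sech}}
\title{\bf Complete hypersurfaces of vanishing $\sigma_k$-curvature\\ with any number of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
For $4\le 2k<n$ we construct complete elliptic hypersurfaces immersed in $\R^{n+1}$ with zero $\sigma_k$-curvature, finite total curvature and any prescribed number $N\ge3$ of ends. They are obtained by attaching Schwarzschild type necks to a graph modelled on a solution of the homogeneous $k$-Hessian equation with several poles. The case $k=2$ gives scalar-flat hypersurfaces in every dimension $n\ge5$.

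\begin{center}{\bf AMS subject classification: 53C42, 53A07, 35J60}\end{center}

\section{Introduction and statement of the result}

Let $M^n$ be a two-sided immersed hypersurface of $\R^{n+1}$, with shape operator $A$ and principal curvatures $\kappa_1,\dots,\kappa_n$. Its $\sigma_k$-curvature is
\[
\sigma_k(A):=\sum_{i_1<\dots<i_k}\kappa_{i_1}\cdots\kappa_{i_k}.
\]
The hypersurfaces with $\sigma_k(A)=0$ are the critical points of $\int\sigma_{k-1}$, see Reilly \cite{Re}. They are the minimal hypersurfaces when $k=1$ and the scalar-flat ones when $k=2$. For $k\ge2$ the equation is fully nonlinear, and a solution is called {\em elliptic} if the principal part of the linearized operator is definite at every point. Hounie and Leite \cite{HL1} showed that this amounts to $\sigma_{k+1}\ne0$.

The basic elliptic solution is the rotational one \cite{HL2}, which generalizes both the catenoid and the spatial Schwarzschild manifold. Suppose that $2k<n$ and put $a:=(n-2k)/k$. Each of its two ends is then, after a rigid motion, the graph over the exterior of a ball of a function
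\begin{equation}\label{end}
u(x)=c\,|x|^{-a}+O(|x|^{-a-\gamma}),\qquad c>0,\ \gamma>0,
\end{equation}
where the expansion may be differentiated twice. We call any end of this form {\em regular}, and we call $c$ its {\em size}. If $\gamma>1$, the origin of the coordinates is uniquely determined by the end, and we call it the {\em centre}. A complete hypersurface with finitely many ends, all regular, has finite total curvature $\int|A|^n$.

For $k=1$, Schoen \cite{Sch} characterized the catenoid among the hypersurfaces with two regular ends. Immersed examples with any number of ends are due to Jorge and Meeks \cite{JM} for $n=2$, and to Fakhi and Pacard \cite{FP} for $n\ge3$. For $k\ge2$, the rigidity side of this picture has been developed: Hounie and Leite \cite{HL3} extended Schoen's theorem to embedded elliptic scalar-flat hypersurfaces, and de Lima and Sousa \cite{LS} treated further values of $k$. The existence side has lagged behind. The known constructions, such as \cite{HL2,Pa,Sa}, reduce the equation to an ODE and yield at most two ends. As far as we know, it has remained open whether a complete elliptic solution with three or more ends exists for any $k\ge2$.

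The gluing method for minimal hypersurfaces does not carry over directly. There, one perturbs a nearly flat sheet by a sum of Green functions of the Laplacian. For $k\ge2$ the linearized operator at a hyperplane is zero, so that the necks interact nonlinearly at leading order, however small they are. Our result is the following.

\begin{thm}\label{main}
Let $k\ge2$, $n>2k$ and $m\ge2$. Let $p_1,\dots,p_m$ be distinct points of an $(n-k-1)$-dimensional affine subspace of $\R^n$, and let $c_1,\dots,c_m>0$. There exists $\e_0>0$ such that, for every $\e\in(0,\e_0]$ and all $q_i\in\R^n$ with $|q_i-p_i|\le\e_0$, there is a complete, real analytic, elliptic immersed hypersurface $M_{\e,q}$ of $\R^{n+1}$ with $\sigma_k=0$ and the following properties.
\begin{itemize}
\item[(i)] It is diffeomorphic to $\mathbb S^n$ minus $m+1$ points, and all its ends are regular.
\item[(ii)] For $i\le m$, the $i$-th end has size $\e c_i$. As $\e\to0$, its centre tends to $(q_i,0)$ and its asymptotic hyperplane tends to $\R^n\times\{0\}$. The last end has size at least $\frac\e2\max_ic_i$.
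\end{itemize}
In particular every number $N\ge3$ of ends occurs. For $N\ge n+3$ there are examples which are preserved by no isometry of $\R^{n+1}$ other than the identity.
\end{thm}

For $k=2$ the induced metric on each end is Euclidean up to $O(|x|^{2-n})$. Thus, for $n\ge5$, there are complete scalar-flat manifolds with any number of asymptotically flat ends which immerse isometrically in $\R^{n+1}$. We make no claim of embeddedness. The range $n\le2k$, which includes scalar curvature in dimensions three and four, is not treated here.

We now describe the proof. The graph of $\e v$ is an approximate solution when $v$ solves $\sigma_k(D^2v)=0$. In Section \ref{s:app} we construct such a function with a pole at each $p_i$. It is a Euclidean analogue of the Green functions with several poles of Li and Nguyen \cite{LN}, and its singularities are the fundamental solutions of \cite{TW}. The equation is degenerate, so the main point is to prove that $v$ is smooth and that the equation is strictly elliptic along it. This is where the position of the $p_i$ is used.

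Near each pole we replace the graph by a perturbed Schwarzschild neck carrying a new end. The forces between the necks are absorbed by tilting these ends, so no balancing condition appears. In the linear analysis on the necks (Section \ref{s:lin}), the low frequencies are solved from infinity and corrected by geometric Jacobi fields. This device is due to Mazzeo and Pacard \cite{MP}, and it was used in \cite{FP} and, for the $\sigma_k$-Yamabe equation, by Mazzieri and Segatti \cite{MS}. The local solutions of Section \ref{s:loc} are matched in Section \ref{s:non}, by a Schwarz alternating scheme and the Schauder fixed point theorem.

\section{Notations and preliminaries}

Throughout the paper $k\ge2$, $n>2k$, and $\alpha\in(0,1)$ is fixed. We set
\[
a=\frac{n-2k}{k}>0,\qquad \mu=a+1=\frac{n-k}{k},\qquad b=\frac{\mu}{n-1},\qquad \Phi(x)=-|x|^{-a}.
\]
Let $\Gamma$ be the open cone of symmetric $n\times n$ matrices with $\sigma_1,\dots,\sigma_k>0$. It is convex and contains the positive definite matrices, and $\sigma_k=0$ on its boundary \cite{CNS}. We write $T(M):=D\sigma_k(M)$ for the Newton tensor, and
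\[
\dG:=\{M\in\partial\Gamma:\ \operatorname{rank}M\ge k\}.
\]

\begin{lem}\label{cone}
Let $M\in\dG$. Then $T(M)>0$, $T(M):M=0$, and $T(M):M'\ge0$ for all $M'\in\overline\Gamma$. In a neighbourhood of $M$, the zero set of $\sigma_k$ coincides with $\dG$.
\end{lem}

\begin{proof}
For $t\ge0$ we have $\sigma_k(M+tM')\ge0=\sigma_k(M)$. Hence $T(M):M'\ge0$, and in particular $T(M)\ge0$. Homogeneity gives $T(M):M=0$.

Let $\lambda$ be the vector of eigenvalues of $M$, and let $\lambda|i$ be obtained by deleting its $i$-th entry. If the eigenvalue $\sigma_{k-1}(\lambda|i)$ of $T(M)$ vanishes, then $\sigma_k(\lambda|i)=0$ as well. When two consecutive elementary symmetric functions of a real vector vanish, so do all the following ones. Thus $\lambda|i$ has at most $k-2$ nonzero entries, against the assumption on the rank.

Finally, near $M$ both $\{\sigma_k=0\}$ and its subset $\partial\Gamma$ are graphs in the direction of the identity $I$. Therefore they coincide.
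\end{proof}

In particular, a hypersurface whose shape operator lies in $\dG$ is elliptic. The model element of $\dG$ is $\Lambda:=\operatorname{diag}(-\mu,1,\dots,1)$, for which a direct computation gives
\begin{equation}\label{TL}
T(\Lambda)=\tbinom{n-1}{k-1}\operatorname{diag}(1,b,\dots,b).
\end{equation}
In a polar frame, $D^2\Phi=a|x|^{-a-2}\Lambda$.

The function $F(M):=\sup\{t: M-tI\in\overline\Gamma\}$ is concave and degenerate elliptic, and its zero set is $\partial\Gamma$. It is smooth and uniformly elliptic near each point of $\dG$. The words subsolution, supersolution and solution, without qualification, refer to $F(D^2u)=0$ in the viscosity sense. We use three known facts.

\begin{itemize}
\item[(V1)] If $u$ is a subsolution and $w$ is a supersolution on a bounded domain, then $u-w$ is bounded above by the supremum of its boundary values. Perron's method applies, and convex combinations of subsolutions are subsolutions \cite{CIL,HaL}.
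\item[(V2)] Let $u_0$ be smooth with $D^2u_0\in\dG$, and let $u_j$ be solutions converging locally uniformly to $u_0$. Then on every compact subset $u_j$ is eventually smooth, and $u_j\to u_0$ in $C^\infty$. This follows from Savin's small perturbation theorem \cite{Sav}, applied to $u_j-u_0$, and from the Schauder estimates.
\item[(V3)] A $C^{1,1}$ function which satisfies almost everywhere a concave uniformly elliptic equation $\tilde F(D^2u)=0$ has locally H\"older continuous second derivatives (Evans--Krylov, see \cite{CC}).
\end{itemize}

Graphs are oriented by the upward normal. The graph of $\e u$ has $\sigma_k=0$ exactly when
\[
\mathcal F_\e(u):=\sigma_k\big((I+\e^2\nabla u\otimes\nabla u)^{-1}D^2u\big)=0 .
\]
This operator is smooth in $\e$, and $\mathcal F_0(u)=\sigma_k(D^2u)$.

\begin{rem}\label{diff}
Consider two solutions of $\mathcal F_\e=0$ on a compact set, both $C^2$-close to a fixed function whose Hessian lies in $\dG$. If $\e\ge0$ is small, Lemma \ref{cone} shows that their difference solves a linear uniformly elliptic equation with no term of order zero.
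\end{rem}

\section{Schwarzschild type hypersurfaces on $\R\times\Sp$}

Let $\varphi(t):=(\cosh\mu t)^{1/\mu}$ and $z(t):=\int_0^t\varphi^{-a}$. Since $a>0$, the limit $z_\infty:=z(+\infty)$ is finite. Consider the immersion and the unit normal
\[
X(t,\theta):=\big(\varphi(t)\,\theta,\ z(t)-z_\infty\big),\qquad
\nu(t,\theta):=\big(-\sech(\mu t)\,\theta,\ \tanh\mu t\big).
\]
The induced metric is $\varphi^2(dt^2+d\theta^2)$ and the shape operator is $-d\nu=\varphi^{-1-\mu}\Lambda$. Hence $X$ is an elliptic solution. For large $t$ it is the graph of
\begin{equation}\label{asym}
a^{-1}\Phi(x)+O(|x|^{-a-2\mu}),
\end{equation}
and the end $t\to-\infty$ is the mirror image of this one.

Let $\Delta_\theta$ be the Laplacian of $\Sp$. We define
\[
\mathcal L:=\partial_t^2+b\,\Delta_\theta+V(t),\qquad
V(t):=-\tfrac{a^2}{4}+\Big(\mu(\mu+1)-\tfrac{a\mu}{2}+\tfrac{a^2}{4}\Big)\sech^2\mu t .
\]

\begin{lem}\label{expand}
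There are constants $\eta_*,C>0$ with the following property. If $\|W\|_{C^{2,\alpha}}\le\eta_*$ on a slab $[s-1,s]\times\Sp$, then $X+\varphi^{-a}W\nu$ is an immersion there. Its shape operator is $\varphi^{-1-\mu}\mathcal A$, where $|\mathcal A-\Lambda|\le C\|W\|_{C^2}$ and
\[
\sigma_k(\mathcal A)=\tbinom{n-1}{k-1}\Big(\varphi^{a/2}\mathcal L(\varphi^{-a/2}W)+\mathcal Q(W)\Big).
\]
Here $\mathcal Q(0)=0$ and, on the slab,
\[
\|\mathcal Q(W)-\mathcal Q(W')\|_{C^{0,\alpha}}\le C\big(\|W\|_{C^{2,\alpha}}+\|W'\|_{C^{2,\alpha}}\big)\|W-W'\|_{C^{2,\alpha}} .
\]
The constants do not depend on $s$.
\end{lem}

\begin{proof}
Dilate by $1/\varphi(s)$ and set $\epsilon:=\varphi(s)^{-\mu}\le1$. The slab becomes a hypersurface of unit size, whose shape operator is $O(\epsilon)$ together with all its derivatives. The normal displacement becomes $\epsilon W$ times a function which is bounded with all its derivatives.

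Every term in the second fundamental form of a normal graph contains a factor $A$, a factor $\nabla A$, or the Hessian of the displacement. Therefore $\mathcal A$ is a smooth function of $(t,\theta,W,\nabla W,\nabla^2W)$, with bounds independent of $s$. This gives the estimates for $\mathcal A$ and for the remainder $\mathcal Q$.

It remains to identify the linear term. The first variation of $\sigma_k$ in the direction $w\nu$ is $\operatorname{div}(T(A)\nabla w)+(T(A):A^2)\,w$, see \cite{Re}. By \eqref{TL} this equals $\binom{n-1}{k-1}\varphi^{-k(1+\mu)}\varphi^a$ times
\[
\varphi^{-a}\partial_t(\varphi^a\partial_tw)+b\,\Delta_\theta w+\mu(\mu+1)\sech^2(\mu t)\,w
=\varphi^{-a/2}\mathcal L(\varphi^{a/2}w).
\]
We conclude by taking $w=\varphi^{-a}W$.
\end{proof}

\section{Approximate solutions}\label{s:app}

Write $x=(x',y)\in\R^{n-k-1}\times\R^{k+1}$. We may assume that $P:=\{p_1,\dots,p_m\}$ lies in $\{y=0\}$. Put $\Phi_i:=c_i\Phi(\cdot-p_i)$.

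\begin{pro}\label{green}
There is a smooth function $v$ on $\R^n\setminus P$ such that
\[
D^2v\in\dG,\qquad \sum_i\Phi_i\le v\le\min_i\Phi_i .
\]
Moreover there is $c_0\ge\max_ic_i$ such that, in $C^\infty_{loc}(\R^n\setminus\{0\})$,
\begin{equation}\label{blow}
\lambda^av(p_i+\lambda\,\cdot)\to c_i\Phi\quad(\lambda\to0),\qquad
\lambda^av(\lambda\,\cdot)\to c_0\Phi\quad(\lambda\to\infty).
\end{equation}
\end{pro}

\begin{proof}
{\em Step 1. Existence and symmetry.} The function $\sum\Phi_i$ is a subsolution because $\Gamma$ is convex, and $\min\Phi_i$ is a supersolution. Let $u$ be any subsolution and $w$ any supersolution lying between them. For $\tau>1$, the function $\tau u-w$ tends to $-\infty$ at $P$ and to $0$ at infinity. So (V1) gives $\tau u\le w$, and hence $u\le w$.

Perron's method therefore yields a continuous solution $v$ between the two barriers, and this solution is unique. By uniqueness, $v$ is invariant under $O(k+1)$ acting on $y$.

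\medskip
{\em Step 2. Asymptotics.} Since $v-\Phi_i$ is bounded near $p_i$, the first limit in \eqref{blow} holds locally uniformly.

For the second limit we use Alexandrov reflection. Choose $R_0$ with $P\subset B_{R_0}$, and let $|x_2|\ge|x_1|+2R_0$. The hyperplane bisecting $x_1$ and $x_2$ has distance at least $R_0$ from the origin, which lies on the side of $x_1$. Compare $v$ with its reflection in the half-space containing $x_2$. The two functions agree on the hyperplane and vanish at infinity, and only the reflected one has poles there. So (V1) gives $v(x_1)\le v(x_2)$.

Let $v_+(r)$ and $v_-(r)$ be the maximum and the minimum of $v$ on $\partial B_r$, for $r>R_0$. We have just shown that $v_+(r)\le v_-(r+2R_0)$. Comparison with multiples of $\Phi$ outside $B_r$ shows that $r^av_+$ is nonincreasing and that $r^av_-$ is nondecreasing. Consequently both converge to the same number $-c_0$, and $c_0\ge c_i$ because $v\le\Phi_i$.

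By (V2), $v$ is smooth near $P$ and near infinity, with $D^2v\in\dG$ there, and \eqref{blow} holds in $C^\infty_{loc}$.

\medskip
{\em Step 3. Two bounds on the Hessian.} Let $\Omega:=B_R\setminus\bigcup\overline B_s(p_i)$, with $R$ large and $s$ small, so that $v$ is smooth near $\partial\Omega$. We first use the translation argument of Bedford and Taylor \cite{BT}. For small $\xi\in\R^n$, the function $\frac12\big(v(\cdot+\xi)+v(\cdot-\xi)\big)$ is a subsolution in $\Omega$. It is at most $v+C|\xi|^2$ on $\partial\Omega$, and hence in $\Omega$. Thus $v$ is semiconcave. It is also subharmonic, so it has bounded second derivatives in $\Omega$.

Next, $v$ is even in $y_1$, and $\partial_{y_1}\Phi/y_1=a|x|^{-a-2}$. By the $C^2$ convergence in \eqref{blow}, if $R$ and $1/s$ are large there is $c>0$ such that $\partial_{y_1}v/y_1\ge c$ near $\partial\Omega$. Let $e$ be the unit vector in the direction $y_1$, and let $h>0$ be small. We claim that
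\begin{equation}\label{mono}
v(x+he)-c\,h\,(y_1+h/2)\ \ge\ v(x)\qquad\text{in }\Omega\cap\{y_1>-h/2\}.
\end{equation}
On $\{y_1=-h/2\}$ equality holds by evenness. On the rest of the boundary, evenness gives
\[
v(x+he)-v(x)=\int_{|y_1|}^{y_1+h}\partial_{y_1}v\ \ge\ c\,h\,(y_1+h/2).
\]
Both sides of \eqref{mono} are solutions, because adding an affine function does not change the equation. So the claim follows from (V1).

Letting $h\to0$, we find $\partial_{y_1}v\ge c\,y_1$ in $\Omega\cap\{y_1>0\}$. By symmetry, $y\cdot\nabla_yv\ge c|y|^2$ in $\Omega$. Where $y\ne0$ and $D^2v$ exists, the tangent space to the $O(k+1)$-orbit has dimension $k$ and consists of eigenvectors of $D^2v$, with eigenvalue $y\cdot\nabla_yv/|y|^2\ge c$.

\medskip
{\em Step 4. Smoothness.} By Step 3, almost everywhere in $\Omega$ the Hessian of $v$ lies in a set
\[
\mathcal M:=\{M\in\partial\Gamma:\ |M|\le C,\ M\text{ has at least $k$ eigenvalues}\ \ge c\},
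\]
which is a compact subset of $\dG$. By Lemma \ref{cone}, the operator
\[
\tilde F(M):=\min_{M'\in\mathcal M}T(M'):M
\]
is concave and uniformly elliptic, and it vanishes on $\mathcal M$. So (V3) applies to $v$. Then $D^2v\in\mathcal M$ everywhere in $\Omega$, and the Schauder theory for $\sigma_k(D^2v)=0$ shows that $v$ is smooth.
\end{proof}

The matching argument relies on a strict comparison with $v$. Fix $\beta\in(0,a)$ and set $\omega(x):=(1+|x|^2)^{-\beta/2}$. The eigenvalues of $-D^2\omega$ are a positive multiple of $(s,1,\dots,1)$ with $s>-\beta-1>-\mu$. Hence $-D^2\omega\in\Gamma$.

\begin{lem}\label{strict}
Let $\Omega\subset\R^n\setminus P$ be one of the following: a bounded domain whose closure avoids $P$, a ball punctured at its centre $p_i$ whose closure contains no other pole, or the exterior of a ball containing $P$. Let $u\in C^2(\Omega)$ be continuous up to $\partial\Omega\setminus P$, with $D^2u\in\partial\Gamma$. In the second case assume that $u-v$ is bounded, and in the third that $u\to0$ at infinity. If $\eta>0$ and $|u-v|\le\eta\,\omega$ on $\partial\Omega\setminus P$, then $|u-v|<\eta\,\omega$ in $\Omega$.
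\end{lem}

\begin{proof}
Let $\tau\ge1$. At an interior local maximum of $\tau u-v-\eta\omega$ we would have
\[
D^2v\ge\tau D^2u-\eta D^2\omega\in\Gamma,
\]
and so $D^2v\in\Gamma$, which is false. For $\tau>1$ this function tends to $-\infty$ at the puncture, if there is one, and to $0$ at infinity. It is therefore bounded above by the positive part of its maximum on $\partial\Omega\setminus P$.

Letting $\tau\to1$ gives $u-v\le\eta\omega$. Equality at an interior point would be a local maximum with $\tau=1$, so the inequality is strict. The same argument applies with $u$ and $v$ exchanged.
\end{proof}

\section{Analysis of the linearized operator about the Schwarzschild type hypersurface}\label{s:lin}

\subsection{Jacobi fields}

Let $\lambda_\ell=\ell(\ell+n-2)$ be the eigenvalues of $-\Delta_\theta$. Since $V+a^2/4$ decays exponentially, the indicial roots of $\mathcal L$ are $\pm\delta_\ell$, where
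\[
\delta_\ell:=\sqrt{a^2/4+b\lambda_\ell},\qquad \delta_0=\tfrac a2,\qquad \delta_1=\tfrac a2+1 .
\]
Horizontal translations give the Jacobi fields $\sech(\mu t)\,\theta_j$. After conjugation, this says that the positive function $\varphi^{-\delta_1}$ solves $u''+(V-b\lambda_1)u=0$. Hence $-\partial_t^2-V+b\lambda_1$ is a nonnegative operator on $\R$, and
\begin{equation}\label{pos}
\mathcal H:=-\partial_t^2-V+b\lambda_2\ \ge\ b(\lambda_2-\lambda_1)>0 .
\end{equation}

\subsection{A linear problem on the half cylinder}

Fix $\delta\in(\delta_1,\delta_2)$, and let $\Pi$ be the projection onto the spherical harmonics of degree $\ell\ge2$. For functions on $(-\infty,t_0]\times\Sp$ we set
\[
\|u\|_{r,\delta}:=\sup_{s\le t_0}e^{\delta(t_0-s)}\|u\|_{C^{r,\alpha}([s-1,s]\times\Sp)} .
\]

\begin{lem}\label{lin}
Let $\|f\|_{0,\delta}<\infty$, and let $g\in C^{2,\alpha}(\Sp)$ satisfy $\Pi g=g$. There is a unique $u$ with $\|u\|_{2,\delta}<\infty$ such that $\mathcal Lu=f$ and $\Pi u(t_0,\cdot)=g$. It satisfies
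\[
\|u\|_{2,\delta}\le C\big(\|f\|_{0,\delta}+\|g\|_{C^{2,\alpha}}\big),
\]
with $C$ independent of $t_0$.
\end{lem}

\begin{proof}
{\bf Low frequencies: $\ell=0,1$.} Because $V+a^2/4$ is integrable, Gronwall's lemma shows that the Cauchy kernel of $\partial_t^2+V-b\lambda_\ell$ satisfies $|K_\ell(t,s)|\le Ce^{\delta_\ell(t-s)}$ for $s\le t$. Since $\delta>\delta_\ell$, the formula $\int_{-\infty}^tK_\ell(t,s)f_\ell(s)\,ds$ defines a solution with the required bound. No nonzero solution of the homogeneous equation is $O(e^{\delta t})$ at $-\infty$, which gives uniqueness.

\medskip
{\bf High frequencies: $\ell\ge2$.} Assume now that $\Pi f=f$. By \eqref{pos}, the solution of $\mathcal Hu=0$ which decays at $-\infty$ has no zeros and is not square integrable. Up to sign it is therefore comparable to $e^{\delta_2t}$ on all of $\R$. By symmetry, the Green function of $\mathcal H$ on $\R$ is comparable to $e^{-\delta_2|t-s|}$. As $\delta<\delta_2$, there is a function $B$, comparable to $e^{\delta(t-t_0)}$, with $\mathcal HB=e^{\delta(t-t_0)}$.

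By \eqref{pos} we can solve $\mathcal Lu=f$ in the range of $\Pi$ on $[s,t_0]\times\Sp$, with boundary values $0$ and $g$. Where it is positive, the function $Y(t):=\|u(t,\cdot)\|_{L^2(\Sp)}$ satisfies $\mathcal HY\le\|f(t,\cdot)\|_{L^2}$. Examining the maximum of $Y/B$, we obtain
\[
Y(t)\le C\big(\|f\|_{0,\delta}+\|g\|_{C^0}\big)e^{\delta(t-t_0)} .
\]
Local elliptic estimates turn this into the $C^{2,\alpha}$ bound, and we let $s\to-\infty$. Uniqueness follows from \eqref{pos}, applied to each frequency.
\end{proof}

\begin{rem}\label{lin0}
Suppose that $V$ is replaced by the constant $-a^2/4$, that $\delta\in(\delta_0,\delta_1)$, and that $\Pi$ projects onto the degrees $\ell\ge1$. The lemma then holds with the same proof, using $-\partial_t^2+\delta_1^2$ in place of $\mathcal H$.
\end{rem}

\section{Local solutions}\label{s:loc}

\subsection{The necks}

Fix $c>0$. For small $\e>0$, define $\rho$ and $t_0>0$ by
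\[
\rho^\mu=a\,c\,\e,\qquad \rho\,\varphi(t_0)=2 .
\]
By \eqref{asym}, over any fixed annulus the upper half of $\rho X$ is the graph of $\e c\,\Phi+O(\e^3)$.

Let $q\in\R^n$ and let $L(x)=L(0)+\xi\cdot x$ be an affine function. Consider the rotation in the plane spanned by $\xi$ and $e_{n+1}$, of angle $\arctan(\e|\xi|)$, which takes $\R^n$ onto the graph of $\e\,\xi\cdot x$. We denote by $\mathcal R$ this rotation followed by the translation by $(q,\e L(0))$. For bounded $x$, $\zeta$ and $L$ we have, together with derivatives,
\begin{equation}\label{rot}
\mathcal R(x,\e\zeta)=\big(q+x+O(\e^2),\ \e(\zeta+L(x))+O(\e^3)\big).
\end{equation}

\begin{pro}\label{neck}
There are $\eta_0,C>0$ with the following property. For all small $\e>0$, all $q\in\R^n$ and all $h$ with $\|h\|_{C^{2,\alpha}(\Sp)}\le\eta_0$, there are an affine function $L$, with coefficients bounded by $C\|h\|_{C^{2,\alpha}}$, and a hypersurface $N$ parametrized by $(-\infty,t_0]\times\Sp$, such that the following hold.
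\begin{itemize}
\item[(a)] The shape operator of $N$ lies in $\dG$. Its end is regular, of size $\e c$, with centre $\mathcal R(0,-2\rho z_\infty)$.
\item[(b)] The boundary of $N$ is parametrized by
\[
\theta\mapsto\mathcal R\Big(\rho X(t_0,\theta)+\e\big(h(\theta)-L(2\theta)\big)\,\nu(t_0,\theta)\Big).
\]
\item[(c)] Fix $s\in(0,1)$. For small $\e$, the part of $N$ with $t>0$ which lies over $\{|x-q|\ge s\}$ is the graph of a function $\e u$. For $s=\frac12$ we have $\|u-c\,\Phi(\cdot-q)\|_{C^{2,\alpha}}\le C\|h\|_{C^{2,\alpha}}+o(1)$ as $\e\to0$.
\item[(d)] Let $\e_j\to0$, $q^j\to p$ and $h^j\to h$ uniformly. Then a subsequence of the $u^j$ converges in $C^\infty_{loc}(B_2(p)\setminus\{p\})$ to a function $u$ with $D^2u\in\dG$. The difference $u-c\,\Phi(\cdot-p)$ is bounded, is continuous up to $\partial B_2(p)$, and equals $h(\theta)$ at $p+2\theta$.
\end{itemize}
\end{pro}

\begin{proof}
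Put $\chi:=(\varphi/\varphi(t_0))^{a/2}$. We look for a solution $X+\varphi^{-a}W\nu$ with $W=\chi\,U$. By Lemma \ref{expand} we have to solve
\[
\mathcal LU=-\chi^{-1}\mathcal Q(\chi U),\qquad\text{and we impose}\qquad \Pi U(t_0,\cdot)=\frac{2^a}{ac}\,\Pi h .
\]
Since $|\varphi'/\varphi|\le1$ and $\delta>a/2$, we have
\[
\chi\,e^{\delta(t-t_0)}\le e^{(\delta-a/2)(t-t_0)}\le1 .
\]
Hence, for $U$ and $U'$ of small norm, and uniformly in $t_0$,
\[
\big\|\chi^{-1}\big(\mathcal Q(\chi U)-\mathcal Q(\chi U')\big)\big\|_{0,\delta}
\le C\big(\|U\|_{2,\delta}+\|U'\|_{2,\delta}\big)\|U-U'\|_{2,\delta}.
\]
If $\eta_0$ is small, Lemma \ref{lin} and the contraction principle give a solution with $\|U\|_{2,\delta}\le C\|h\|_{C^{2,\alpha}}$. It is unique in a ball of fixed radius. The matrix $\mathcal A$ is close to $\Lambda$, so it lies in $\dG$ by Lemma \ref{cone}.

Dilate by $\rho$ and write $r=\rho\varphi(t)$. The normal displacement becomes
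\[
\rho\,\varphi^{-a}W=\e\,ac\,r^{-a}W .
\]
At $t=t_0$ it equals $\e\hat h$, where $\Pi\hat h=\Pi h$. So $h-\hat h$ involves only the degrees $0$ and $1$, and there is a unique affine function $L$ with $L(2\theta)=h(\theta)-\hat h(\theta)$. We let $N$ be the image under $\mathcal R$ of the dilated hypersurface. This proves (b).

Set $\gamma:=\delta-a/2>1$. As $t\to-\infty$ we have $W=O(r^{-\gamma})$, and interior elliptic estimates give the same bound for the derivatives of $W$. Together with \eqref{asym}, this proves (a).

For $0\le t\le t_0$, the radius $r$ is comparable to $e^{t-t_0}$. Therefore
\begin{equation}\label{small}
|r^{-a}W|\le C\|h\|_{C^{2,\alpha}}\,r^{\gamma},
\end{equation}
with corresponding scale invariant $C^{2,\alpha}$ bounds. Where $r\ge s/2$, the horizontal part of $\nu$ is $O(\e)$. By \eqref{rot}, this part of $N$ is the graph of $\e u$, where
\[
u(q+\cdot)=c\,\Phi+L+ac\,r^{-a}W+O(\e^2)
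\]
up to a change of variables which is $O(\e^2)$-close to the identity in $C^{2,\alpha}$. This proves (c). Statement (d) follows from the same formula, from \eqref{small}, and from interior estimates for $\mathcal F_\e(u)=0$.
\end{proof}

\subsection{The last end}

Fix $\gamma_0\in(0,1)$. We denote by $C^{r,\alpha}_{-s}$ the H\"older space on $\{|x|\ge1\}$ of functions which are $O(|x|^{-s})$, with the usual scale invariant norm.

\begin{pro}\label{infty}
Let $c>0$. There are $\eta_0,C>0$ such that, for small $\e\ge0$ and $\|h\|_{C^{2,\alpha}(\Sp)}\le\eta_0$, the problem
\[
\mathcal F_\e(u)=0\ \text{ in }\{|x|>1\},\qquad u=c\,\Phi+h\ \text{ on }\Sp
\]
has a solution $u=c'\Phi+w$ with
\[
|c'-c|+\|w\|_{C^{2,\alpha}_{-a-\gamma_0}}\le C\big(\|h\|_{C^{2,\alpha}}+\e^2\big),\qquad c'\ge c/2 .
\]
It is unique in a fixed neighbourhood of $c\,\Phi$.
\end{pro}

\begin{proof}
Since $\sigma_k(D^2\Phi)=0$ and $|\nabla\Phi|^2=O(|x|^{-2\mu})$, the map
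\[
(\e,c',w)\mapsto\Big(|x|^{k(a+2)}\mathcal F_\e(c'\Phi+w),\ (c'\Phi+w)|_{\Sp}\Big)
\]
is smooth with values in $C^{0,\alpha}_{-\gamma_0}\times C^{2,\alpha}(\Sp)$.

Write $|x|=e^{-t}$ and $w=e^{at/2}U$. By \eqref{TL}, the derivative of the first component in $w$ at $(0,c,0)$ is a positive constant times
\[
e^{-at/2}\big(\partial_t^2+b\Delta_\theta-\tfrac{a^2}{4}\big)U .
\]
Its derivative in $c'$ is zero. The weight of $U$ is $\delta=a/2+\gamma_0\in(\delta_0,\delta_1)$. By Remark \ref{lin0}, $w$ is uniquely determined by the right-hand side and by the nonconstant part of the boundary value. The mean of the boundary value then determines the variation of $c'$. So the derivative in $(c',w)$ is an isomorphism, and the implicit function theorem applies.
\end{proof}

\subsection{The central body}

\begin{pro}\label{body}
Let $D$ be a smooth bounded domain with $\overline D\subset\R^n\setminus P$. There are $\eta_D,C_D>0$ such that, for small $\e\ge0$ and $\|g-v\|_{C^{2,\alpha}(\partial D)}\le\eta_D$, the problem $\mathcal F_\e(u)=0$ in $D$, $u=g$ on $\partial D$, has a solution with
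\[
\|u-v\|_{C^{2,\alpha}(\overline D)}\le C_D\big(\|g-v\|_{C^{2,\alpha}(\partial D)}+\e^2\big).
\]
It is unique in a fixed neighbourhood of $v$.
\end{pro}

\begin{proof}
The linearization of $\mathcal F_0$ at $v$ is $T(D^2v):D^2$. By Proposition \ref{green} it is uniformly elliptic on $\overline D$, and it has no lower order terms. Its Dirichlet problem is therefore uniquely solvable, and we apply the implicit function theorem.
\end{proof}

We take $\eta_0$ and $\eta_D$ so small that, by Lemma \ref{cone}, the graphs given by the last two propositions have shape operator in $\dG$ when $\e>0$. When $\e=0$ the solutions have Hessian in $\dG$.

\section{Nonl inear analysis}\label{s:non}

\subsection{Choice of the parameters}

Choose $\eta_0$ so that Proposition \ref{neck} applies with $c=c_1,\dots,c_m$ and Proposition \ref{infty} applies with $c=c_0$. We also require that, on $\{\frac12\le|x|\le3\}$, Remark \ref{diff} applies to functions within $(C+1)\eta_0$ of $c\,\Phi$ in $C^2$, where $C$ is the constant of those propositions.

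Theorem \ref{main} is invariant under dilations of $\R^{n+1}$, up to multiplying $\e$ by a constant. We may thus replace $p_i$ by $p_i/\lambda$ and $v$ by $\lambda^av(\lambda\,\cdot)$, with $\lambda$ small. By \eqref{blow} we can then assume that the balls $B_3(p_i)$ are disjoint and that each $v(p_i+\cdot)-c_i\Phi$ has $C^3$ norm at most $\eta_0/2$ on $\{\frac12\le|x|\le3\}$. We can also assume that
\[
h_i^0(\theta):=v(p_i+2\theta)-c_i\Phi(2\theta)
\]
has $C^{2,\alpha}$ norm at most $\eta_0/2$.

Next we fix $R>1$ so large that $B_{R/2}$ contains these balls, and that $R^av(R\,\cdot)-c_0\Phi$ has norm at most $\eta_0/2$, both in $C^3(\{\frac12\le|x|\le3\})$ and in $C^{2,\alpha}(\Sp)$. We set
\[
D:=B_{2R}\setminus\bigcup_i\overline B_1(p_i),\qquad \eta_1:=R^{-a}\eta_0/2 .
\]
The boundary data will be prescribed on the spheres $x_i(\theta):=p_i+2\theta$, $1\le i\le m$, and $x_0(\theta):=R\theta$. All of them lie inside $D$. For $\eta>0$, to be fixed below, define
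\[
\mathcal K:=\big\{f=(f_0,\dots,f_m):\ \|f_i\|_{C^{2,\alpha}(\Sp)}\le\eta_1,\ \ |f_i|\le\eta\,\omega\circ x_i\ \text{ for all }i\big\}.
\]
This set is convex, and it is compact for the uniform topology.

\subsection{The alternating map}

Given $\e$, $q=(q_1,\dots,q_m)$ and $f\in\mathcal K$, we define $\Psi(f)=\tilde f$ in three steps.

\begin{itemize}
\item[1.] For $i\ge1$, apply Proposition \ref{neck} with $c_i$, $q_i$ and $h_i:=h_i^0+f_i$. This gives a neck $N_i$, an affine function $L_i$, a rigid motion $\mathcal R_i$ and a graph function $u_i$. Apply also Proposition \ref{infty}, after a dilation by $R$. This gives a solution $u_0$ of $\mathcal F_\e=0$ on $\{|x|\ge R\}$ with $u_0\circ x_0=v\circ x_0+f_0$.
\item[2.] Let $u$ be the solution in $D$, given by Proposition \ref{body}, which equals $u_i$ on $\partial B_1(p_i)$ and $u_0$ on $\partial B_{2R}$.
\item[3.] Put $\tilde f_0:=(u-v)\circ x_0$. For $i\ge1$, let $\tau_i(\theta)$ be the number, of bounded size, for which
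\[
\mathcal R_i\big(\rho X(t_0,\theta)+\e\,\tau_i(\theta)\,\nu(t_0,\theta)\big)
\]
lies on the graph of $\e u$. Here $\rho$ and $t_0$ are those of the $i$-th neck. Put
\[
\tilde f_i(\theta):=\tau_i(\theta)+L_i(2\theta)-h_i^0(\theta).
\]
\end{itemize}

By interior estimates, $u$ is bounded in $C^4$ near the spheres $x_i$, uniformly in $\e$. So \eqref{rot} and the implicit function theorem show that $\tau_i$ is well defined for small $\e$, and that
\[
\tau_i(\theta)=u(q_i+2\theta)-c_i\Phi(2\theta)-L_i(2\theta)+o(1)\quad\text{in }C^3 .
\]
Consequently, as $(\e,q)\to(0,p)$,
\begin{equation}\label{trace}
\tilde f_i=(u-v)\circ x_i+o(1)\quad\text{in }C^{2,\alpha}(\Sp),\qquad 0\le i\le m .
\end{equation}

\begin{lem}\label{self}
If $\eta$ is small enough, there is $\e_0>0$ such that, for $0<\e\le\e_0$ and $|q_i-p_i|\le\e_0$, the map $\Psi$ is well defined and continuous from $\mathcal K$ to $\mathcal K$.
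\end{lem}

\begin{proof}
Let $(\e_j,q^j)\to(0,p)$ and $f^j\in\mathcal K$. We show that, along a subsequence, $\Psi(f^j)$ is defined and belongs to $\mathcal K$. This yields $\e_0$ by contradiction.

We may assume that $f^j\to f\in\mathcal K$ uniformly. By Propositions \ref{neck} and \ref{infty}, we may also assume that the functions $u_i^j$ of step 1 converge, smoothly in the interior, to functions $u_i$ with $D^2u_i\in\dG$ and $(u_i-v)\circ x_i=f_i$. For $i\ge1$ the difference $u_i-v$ is bounded near $p_i$, and $u_0$ vanishes at infinity. So Lemma \ref{strict} gives $|u_i-v|<\eta\,\omega$ in the interior of each domain.

By Remark \ref{diff} and the interior Schauder estimates, the limits of the boundary values in step 2 differ from $v$ by at most $C_1\eta$ in $C^{2,\alpha}(\partial D)$. The constant $C_1$ does not depend on $\eta$. If $C_1\eta<\eta_D$, step 2 can be carried out for large $j$. Its solutions converge to a function $u$ with
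\[
D^2u\in\dG,\qquad \|u-v\|_{C^{2,\alpha}(\overline D)}\le C_DC_1\eta .
\]
A second use of Lemma \ref{strict} gives $|u-v|<\eta\,\omega$ in $D$.

By \eqref{trace}, the components of $\Psi(f^j)$ converge in $C^{2,\alpha}$ to $(u-v)\circ x_i$. These limits are strictly smaller than $\eta\,\omega\circ x_i$ in absolute value. Their $C^{2,\alpha}$ norms are at most $C_2\eta$, with $C_2$ independent of $\eta$. If $C_2\eta<\eta_1$, it follows that $\Psi(f^j)\in\mathcal K$ for large $j$.

Now fix $(\e,q)$, and let $f^j\to f$ uniformly in $\mathcal K$. In steps 1 and 2 the solutions stay in closed balls of H\"older spaces, in which they are uniquely determined by their data. By compactness they converge locally in $C^2$ to the solutions associated with $f$. Hence $\Psi$ is continuous.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{self} and the Schauder fixed point theorem, there is $f\in\mathcal K$ with $\Psi(f)=f$.

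Let $i\ge1$. The equation $\tilde f_i=f_i$ reads $\tau_i(\theta)=h_i(\theta)-L_i(2\theta)$. By Proposition \ref{neck}(b), the boundary of $N_i$ therefore lies on the graph of $\e u$. Consider the region between $\partial B_1(p_i)$ and the projection of $\partial N_i$ to $\R^n$. On it, $u$ and $u_i$ both solve $\mathcal F_\e=0$, and they agree on both boundary components. They are both $C^2$-close to $\Phi_i$, provided $\eta$ and $\e_0$ are small. By Remark \ref{diff} and the maximum principle, they coincide. In the same way, $u=u_0$ on $\{R\le|x|\le2R\}$.

So the necks $N_1,\dots,N_m$ and the graphs of $\e u$ and $\e u_0$ agree on their overlaps, and so do their unit normals. They form an immersed hypersurface $M_{\e,q}$ of class $C^{2,\alpha}$, diffeomorphic to $\R^n$ minus $m$ points. Its shape operator lies in $\dG$ everywhere. It is therefore an elliptic solution of $\sigma_k=0$, and it is real analytic by elliptic regularity.

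Its ends are those of the $N_i$ and that of the graph of $\e u_0$. They are regular by Propositions \ref{neck}(a) and \ref{infty}, so $M_{\e,q}$ is complete. Statement (ii) follows from the same two propositions, since $\rho\to0$ as $\e\to0$ and $c_0\ge\max_ic_i$.

It remains to prove the last assertion. Let $m\ge n+2$. Choose $c_1<\dots<c_{m-1}<c_m/2$, and choose $q$ so that $q_1,\dots,q_{n+1}$ are affinely independent in $\R^n$. An isometry of $\R^{n+1}$ preserving $M_{\e,q}$ permutes the ends and preserves their sizes. By (ii) it fixes each of the first $m-1$ ends, and hence their centres.

For small $\e$, the first $n+1$ centres span an almost horizontal hyperplane, which is then fixed pointwise. The isometry also preserves the side of its asymptotic hyperplane on which the first end lies. So it fixes an almost vertical vector, and it is the identity. \qed

\end{document}
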